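# Quartic-oscillator states and entanglement across the quantum phase transition of vibron models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one family of states that approximates the exact ground state of the $U(d+1)$ vibron models, $d\ge2$, for every value of the control parameter $\xi$. Its Fock amplitudes are samples of the ground state of a radial quartic oscillator, with spacing and coupling given in closed form. We prove that its infidelity is $O(1/N)$ uniformly in $\xi$, critical point included. It gives the vibration-rotation linear entropy $L$ and von Neumann entropy $S$ with uniform errors $O(1/N)$ and $O(N^{-1/2})$. In the bent phase,
$$L=1-\frac{2D^{-1/4}}{\sqrt{\pi N}}+O(N^{-1}),\qquad S=\frac12\log_2\frac{\pi eN\sqrt D}{8}+O(N^{-1/2}),$$
with $D=(5\xi-1)(3\xi+1)/16\xi^2$. In the critical window, $S$ is $\frac13\log_2N$ plus a crossover function determined by the oscillator. By contrast, parity-adapted cat states have vanishing fidelity for all $\xi\ge\xi_c$, and they miss $S$ by $\frac14|\log_2D|$ bits in the bent phase.

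## I. Introduction

Ground-state entanglement is a standard probe of quantum phase transitions (QPTs). In collective models it is usually computed from trial states or from a $1/N$ expansion around the mean field. Both methods are least reliable near the critical point, where fluctuations cease to be Gaussian.

In this article we consider the vibron models of molecular spectra [1]. The two-dimensional $U(3)$ model [2,3] describes bending vibrations and has a linear-to-bent QPT at $\xi_c=1/5$. It can also be realized in spin-1 condensates [4]. The same Hamiltonian with $d=3$ or $d=5$ vector components describes diatomic molecules or the $U(5)$–$O(6)$ line of the interacting boson model.

Calixto, Romera and del Real [5] approximated the $U(3)$ ground state by an even superposition of two coherent states. For this cat state they found $L\simeq1-2/\sqrt{\pi N}$ and $S\simeq\frac12\log_2(N+1)$, evaluated at $\xi=1$. Their comparison with the exact state was numerical, and the agreement was only qualitative in the intermediate region. Finite-size corrections and scaling exponents of other observables were obtained by Holstein-Primakoff expansions in [6,7].

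The closest results on entropies are those of Vidal, Dusuel and Barthel [8] for the related two-level BCS model. They computed the limit in the symmetric phase, inferred $\frac13\ln N$ at criticality from a scaling hypothesis, and supported $\frac12\ln N$ in the broken phase by a zero-field calculation and numerics. That a quartic oscillator governs the critical region of such models is also well known [9,10], and it has been used for entanglement in the adiabatic Dicke model [11]. To our knowledge, none of these approaches gives an error bound, or a single approximation valid across the whole phase diagram.

We shall provide both. With suitably chosen parameters, the quartic oscillator reproduces the exact state in both phases as well as in the critical window. The result holds for every $d\ge2$ and for the lowest state of every fixed angular momentum. It therefore also covers the $l=\pm1$ states, the lowest ones of odd parity in the linear limit. All results are analytic.

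In Sec. II we reduce the model to a difference equation, define the new states and prove the error bound. In Sec. III we derive the entropies and the inverse participation ratio (IPR), and compare them with the cat-state values. Sec. IV contains the conclusions.

## II. Vibron model and quartic-oscillator states

The model has a scalar boson $\sigma$ and vector bosons $\tau_1,\dots,\tau_d$, with total number $N\ge2$. Its Hamiltonian is
$$\hat H=(1-\xi)\hat n+\frac{\xi}{N-1}P^\dagger P,\qquad \hat n=\tau^\dagger\!\cdot\tau,\qquad P=\sigma^2-\tau\cdot\tau. \tag{1}$$
For $d=2$ one has $P^\dagger P=N(N+1)-\hat W^2$, so this is the Hamiltonian of [3,5]. At $\xi=0$ the ground state is a product state, and we take $0<\xi\le1$.

Fix a homogeneous harmonic polynomial $Y$ of degree $l\ge0$. The normalized vectors
$$|k\rangle\propto(\sigma^\dagger)^{N-l-2k}(\tau^\dagger\!\cdot\tau^\dagger)^kY(\tau^\dagger)|0\rangle,\qquad 0\le k\le K=\lfloor (N-l)/2\rfloor, \tag{2}$$
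span an invariant sector. Put
$$\mu=l+\tfrac d2\ge1,\qquad m=\tfrac12(N-l-1),\qquad g=(N-1)(1-\xi)/\xi .$$
The operator $\frac{N-1}{4\xi}\hat H=\frac14(P^\dagger P+g\hat n)$ is tridiagonal in (2). Its diagonal entries are
$$(m-k)(m-k+\tfrac12)+k(k+\mu-1)+\tfrac g4(l+2k), \tag{3}$$
and its off-diagonal entries are $-J_k$, where $J_k^2=(m-k)(m-k+\frac12)(k+1)(k+\mu)$. By the Perron-Frobenius theorem, the lowest normalized eigenvector $\psi$ is simple and has $\psi_k>0$. We write $\lambda_k=\psi_k^2$.

With $a_+=\max(a,0)$, define
$$R=\frac{2N+d+1}{4},\qquad h=\frac{g}{8R},\qquad \kappa=k+\frac\mu2,\qquad \kappa_0=\frac R2(1-h)_+ . \tag{4}$$
For large $N$ one has $h\to(1-\xi)/4\xi$, so the QPT lies at $h=1$. To remove the square roots, set $\psi_k=\sqrt{\omega_k}\,p_k$ with
$$\omega_k=\frac{(\mu)_k}{k!}\,\chi_k,\qquad \chi_k\propto\frac{\Gamma(m-k+3/2)}{\Gamma(m-k+1)},$$
where $(\mu)_k$ is the rising factorial. Up to an additive constant, the matrix becomes
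$$(\mathsf Hp)_k=\beta_k(p_k-p_{k+1})+\delta_k(p_k-p_{k-1})+V_kp_k, \tag{5}$$
$$\beta_k=(k+\mu)(m-k),\qquad \delta_k=k(m-k+\tfrac32),\qquad V_k=4(\kappa-\kappa_0)^2+4R(h-1)_+k,$$
with $p_{K+1}=0$. This operator is self-adjoint in $\ell^2(\omega)$. Note that $\delta_0=0$. At the other end, $\beta_K=0$ for odd $N-l$ and $\beta_K=-(K+\mu)/2$ for even $N-l$. We shall also use
$$\beta_k+\delta_k=2\kappa(R-\kappa)-\tfrac34\mu,\qquad \beta_k-\delta_k=\mu(R-\kappa)-\tfrac32\kappa. \tag{6}$$

We first establish two facts that hold for every $N$.

*For $\xi<1$ the ground state of (1) is unique and has $l=0$.* In the Bargmann representation, replace $\sigma^\dagger$ by 1 and $\tau^\dagger$ by a vector of length $\varrho$. The radial part $f_l$ of the lowest state in sector $l$ is $\varrho^l$ times a polynomial in $\varrho^2$ with positive coefficients. With $\vartheta=\varrho\partial_\varrho$ and $c_l=l(l+d-2)$, it satisfies
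$$(1-\varrho^2)\Big[(N-\vartheta)(N-1-\vartheta)-\partial_\varrho^2-\frac{d-1}{\varrho}\partial_\varrho+\frac{c_l}{\varrho^2}\Big]f_l+g\vartheta f_l=\varepsilon_lf_l .$$
For $l\ge1$, the ratio $\varphi=f_l/f_0$ vanishes at 0, is positive on $(0,1]$, and obeys
$$-(1-\varrho^2)^2\varphi''+\big[g\varrho+(1-\varrho^2)a(\varrho)\big]\varphi'+(1-\varrho^2)\frac{c_l}{\varrho^2}\varphi=(\varepsilon_l-\varepsilon_0)\varphi,$$
with $a$ smooth on $(0,1]$. Suppose that $\varepsilon_l\le\varepsilon_0$. The left side is positive at an interior maximum, so the maximum of $\varphi$ on $[0,1]$ lies at $\varrho=1$. There the equation forces $\varphi'(1)=0$ and $\varepsilon_l=\varepsilon_0$. Differentiating it gives $g\varphi''(1)=2c_l\varphi(1)>0$, which contradicts maximality.

At $\xi=1$ the sectors are degenerate, and we take the $l=0$ state as the ground state.

*The sequence $\lambda_k$ is log-concave.* We use a discrete form of the continuity method for convex potentials [12]. Put $u_k=p_{k+1}/p_k$, so that the eigenvalue equation reads
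$$E=V_k+\beta_k(1-u_k)+\delta_k(1-1/u_{k-1}).$$
As $h\to\infty$, perturbation theory gives $u_k\sim(m-k+\frac12)/4Rh$ for $k<K$, which is strictly decreasing in $k$. Now lower $h$, and suppose there is a first value at which $u_{k-1}=u_k=u$ for some $1\le k<K$.

The quadratic polynomial $\Phi_j=V_j+\beta_j(1-u)+\delta_j(1-1/u)$ has second difference $4+2u+2/u\ge8$. On the other hand, the sequence $u_j$ is still nonincreasing, so
$$\Phi_k=E,\qquad \Phi_{k-1}\le E,\qquad \Phi_{k+1}=E+\beta_{k+1}(u_{k+1}-u).$$
This is a contradiction if $\beta_{k+1}\ge0$.

In the remaining case, $k+1=K$ and $N-l$ is even. Since $P$ has a kernel in the sector, the lowest eigenvalue of $\frac14(P^\dagger P+g\hat n)$ is at most $gN/4$. The last row of (3), together with $\delta_K=K$, then gives $1/u\ge K+\mu-1$. Thus $\Phi_K-E=(K+\mu)u/2\le1$, again a contradiction.

Hence $p$ is log-concave for all $h\ge0$. The ratio $\omega_{k+1}/\omega_k=\frac{k+\mu}{k+1}\frac{m-k}{m-k+1/2}$ is decreasing, so $\lambda$ is log-concave too.

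We now define the new states. Let $F=F_t>0$ be the ground state in $L^2(x^{\mu-1}dx)$, regular at $x=0$, of
$$-xF''-\mu F'+(x^2+tx)F=\mathcal E_tF,\qquad x\ge0. \tag{7}$$
With $x=|\mathbf q|^2/4$, this is the quartic oscillator $-\nabla^2+t|\mathbf q|^2/4+|\mathbf q|^4/16$ in $\mathbb R^{2\mu}$. Set
$$M=R-\kappa_0,\qquad s=(4/M)^{1/3},\qquad t=\begin{cases}-2s\kappa_0,&h\le1,\\ \theta^2/s^2,&h\ge1,\end{cases} \tag{8}$$
where $\theta=2\,\mathrm{arccosh}\sqrt h$ for $h\ge1$. The *quartic-oscillator state* is the unit vector
$$\tilde\psi_k\propto\sqrt{\frac{(\mu)_k}{k!}}\;F_t(s\kappa),\qquad 0\le k\le K. \tag{9}$$
For the $U(3)$ ground state this is simply $\tilde\psi_k\propto F_t\big(s(k+\frac12)\big)$. Its width is measured by
$$w=R^{1/3}(1+|t|)^{1/4}\quad(t\le1),\qquad w=1+1/\theta\quad(t>1). \tag{10}$$
Thus $w$ is of order $1$, $N^{1/3}$ and $N^{1/2}$ in the linear phase, critical window and bent phase, respectively.

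**Theorem.** *There is a constant $C$, depending only on $d$ and $l$, such that for all $N$ and all $0<\xi\le1$,*
$$\|\psi-\tilde\psi\|\le C\,\frac wN . \tag{11}$$
*In particular, $1-|\langle\psi|\tilde\psi\rangle|^2=O(1/N)$ uniformly in $\xi$.*

We may assume that $N$ is large, since the finitely many other values only affect $C$. In the proof, $C,c>0$ depend only on $d,l$ and may change from line to line. The symbol $\asymp$ denotes equality up to such constants. Put
$$y_k=\frac{|\kappa-\kappa_0|}{w},\qquad X=\kappa_0+w,\qquad \Lambda=\frac{(1+h)RX}{w^2},$$
and write $O^*(A)$ for a quantity bounded by $CA(1+y_k)^C$. We always have $w\le C\sqrt N$. For $t\le1$ we also have $w^4\asymp RX$, and hence $\Lambda\asymp w^2$.

*Step 1: bounds on $F_t$, uniform in $t$.* For $t\le1$, put $x_0=s\kappa_0=(-t)_+/2$, $b=(1+|t|)^{1/4}$ and $\eta=|x-x_0|/b$. Normalize $\max F=1$. We claim that
$$|F^{(j)}(x)|\le Cb^{-j}e^{-c\eta},\qquad 0\le j\le4. \tag{12}$$

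Write (7) as $xF''+\mu F'=QF$, with $Q=(x-x_0)^2+t_+x-\epsilon$. Since $x_0+b\asymp b^4$, a tent function on $[x_0,x_0+2b]$ gives the variational bound $0\le\epsilon\le Cb^2$. For a large constant $\eta_0$, we have $Q>0$ on $\eta\ge\eta_0$. In this region $B=e^{\eta_0-\eta}$ satisfies
$$xB''+\mu B'\le Cb^2(1+\eta)B\le QB .$$
Hence $F-B$ has no positive maximum there, even at $x=0$. This proves (12) for $j=0$.

For $x\ge(x_0+b)/2$, write the equation in the variable $(x-x_0)/b$ and divide by its leading coefficient. The other coefficients and their derivatives are $O((1+\eta)^2)$, so estimates on unit intervals give (12). For smaller $x$, use the identity
$$F^{(j+1)}(x)=x^{-\mu-j}\int_0^x\zeta^{\mu+j-1}(QF)^{(j)}(\zeta)\,d\zeta. \tag{13}$$
In this range $b^3\le C(1+\eta)$. Each induction step therefore loses only a power of $1+\eta$, which is absorbed by lowering $c$.

For $t>1$, put $z=\sqrt t\,x$ and $F=e^{-z}G(z)$, with $G(0)=1$. Then
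$$zG''+(\mu-2z)G'=t^{-3/2}(z^2-\epsilon)G,\qquad \epsilon=t(\mathcal E_t-\mu\sqrt t). \tag{14}$$
Dropping $x^2$ from (7) gives $\epsilon\ge0$. The trial function $e^{-z}$ gives $\epsilon\le\mu(\mu+1)/4$. Integrating (14), we find
$$t^{3/2}z^\mu e^{-2z}G'(z)=\int_0^z\zeta^{\mu-1}e^{-2\zeta}(\zeta^2-\epsilon)G\,d\zeta=-\int_z^\infty\zeta^{\mu-1}e^{-2\zeta}(\zeta^2-\epsilon)G\,d\zeta .$$
The integrand changes sign once, so $G'\le0$ and $0<G\le1$. The first integral bounds $G'$ for $z\le1$, and the second does so for $z\ge1$. Higher derivatives follow from (14) for $z\ge1$, and from the analogue of (13) for $z\le1$. Since $t^{-3/2}=4/R\theta^3$, we obtain
$$|G^{(j)}(z)|\le\frac{C(1+z)^j}{R\theta^3}\quad(1\le j\le4),\qquad 1-G(z)\le\frac{C(1+z)^2}{R\theta^3}. \tag{15}$$

Let $\tilde p_k=F(s\kappa)$ for $t\le1$, and $\tilde p_k=e^{-\theta k}G(\theta\kappa)$ for $t>1$. Both are proportional to $F_t(s\kappa)$. By (12) and (15), $\tilde p_k\le Ce^{-cy_k}$, and $\tilde p_k\ge c$ on at least $cw$ consecutive sites with $y_k\le C$. As $(\mu)_k/k!\asymp(k+1)^{\mu-1}$, it follows that
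$$\sum_k\frac{(\mu)_k}{k!}\,\tilde p_k^{\,2}\asymp wX^{\mu-1},\qquad \tilde\psi_k\le Cw^{-1/2}e^{-cy_k}. \tag{16}$$

Normalize $\chi$ to equal 1 at $\kappa=\kappa_0$. Then $\chi_k\le C$ and $|\chi_k-1|\le Cy_kw/N$. The unit vector $\phi\propto\sqrt\omega\,\tilde p$ therefore satisfies $\|\phi-\tilde\psi\|\le Cw/N$, and it suffices to prove (11) for $\phi$.

*Step 2: the residual.* We show that, for some $\tilde E=O(\Lambda)$,
$$|(\mathsf H\tilde p)_k-\tilde E\tilde p_k|\le C(1+h)\frac Xw\,e^{-cy_k}\asymp\Lambda\frac wN\,e^{-cy_k}. \tag{17}$$
No value at $k=-1$ is needed, because $\delta_0=0$. The condition $p_{K+1}=0$ contributes $O(Re^{-cy_K})$, which is absorbed because $y_K\ge c\sqrt N$.

First let $t\le1$, and put $f(\kappa)=F(s\kappa)$. Then $|f^{(j)}|\le Cw^{-j}e^{-cy_k}$. By (6),
$$\tfrac12(\beta_k+\delta_k)=M\kappa+O^*(Xw),\qquad \beta_k-\delta_k=\mu M+O^*(X).$$
Taylor's formula gives
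$$(\mathsf H\tilde p)_k=-M(\kappa f''+\mu f')+V_kf+O^*\Big(\frac Xw+\frac R{w^3}+\frac{RX}{w^4}\Big)e^{-cy_k}. \tag{18}$$
The last two terms in parentheses are $O(1)$, and $X/w\ge1$.

For $t\le0$, we have $V_k=4s^{-2}(x-x_0)^2$ at $x=s\kappa$. For $0<t\le1$, $V_k$ differs from $4s^{-2}(x^2+tx)$ by a constant of size $O(\Lambda)$ and a term $O(R\theta^4\kappa)=O^*(1)$. Since $Ms=4s^{-2}$, Eq. (7) turns (18) into (17).

Now let $t>1$, so that $X=w$, and write $G_k=G(\theta\kappa)$. Then
$$e^{\theta k}(\mathsf H\tilde p)_k=U_kG_k-T_k,$$
where
$$U_k=V_k+(\beta_k+\delta_k)(1-\cosh\theta)+(\beta_k-\delta_k)\sinh\theta,$$
$$T_k=\beta_ke^{-\theta}(G_{k+1}-G_k)+\delta_ke^{\theta}(G_{k-1}-G_k).$$
The choice of $\theta$ means that $2\cosh\theta-2=4(h-1)$. The terms of $U_k$ proportional to $Rk$ therefore cancel, and (6) gives
$$U_k=4\kappa^2+\mu R(1-e^{-\theta})+O^*(h).$$

If $\theta\ge1$, then (15) gives $|G_{k+1}-G_k|\le C\kappa/R$. Both $T_k$ and $4\kappa^2$ are then $O^*(h)$, and (17) holds with $\tilde E=\mu R(1-e^{-\theta})$.

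If $\theta<1$, put $z=\theta\kappa\asymp y_k$. Using (6) and $R\theta^3\ge4$, we have
$$\beta_ke^{-\theta}-\delta_ke^\theta=R\,[\mu-2z+O^*(\theta^2)],\qquad \beta_ke^{-\theta}+\delta_ke^\theta=\frac{2R}{\theta}\,[z+O^*(\theta^2)].$$
Taylor's formula, with (14) and (15), now yields
$$T_k=R\theta\,[zG''+(\mu-2z)G']+O^*(1)=(4\kappa^2-4\epsilon/\theta^2)G_k+O^*(1).$$
This proves (17), with $\tilde E=\mu R(1-e^{-\theta})+4\epsilon/\theta^2$.

By (16), the estimate (17) says that $\phi$ is an approximate eigenvector with residual norm at most $C\Lambda w/N$.

*Step 3: the gap.* Let $E_0<E_1$ be the two lowest eigenvalues of $\mathsf H$, and let $\psi,\psi'$ be the corresponding unit eigenvectors in the basis (2). We prove that
$$\Delta\equiv E_1-E_0\ge c\Lambda,\qquad \sum_ky_k\lambda_k\le C. \tag{19}$$

The quadratic form of (5) is
$$\sum_{k<K}\omega_k\beta_k(p_{k+1}-p_k)^2+\sum_k\omega_kV_kp_k^2+\omega_K\beta_Kp_K^2 .$$
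Since $|\beta_K|\le CR$ and $V_K\ge cR^2$, we have $\mathsf H\ge V/2$. Moreover $V_k\ge c\Lambda y_k-C\Lambda$. For $t\le1$ this follows from $\Lambda\asymp w^2$, and for $t>1$ from $h-1\ge c(1+h)/w^2$. Step 2 gives $E_0\le C\Lambda$, which proves the second bound in (19).

If $h$ exceeds a large constant $h_1$, the min-max principle gives $E_1\ge2R(h-1)$ and $E_0\le\beta_0+V_0\le CR$. The gap bound follows in that case.

Let therefore $h\le h_1$. We may assume that $\Delta\le\Lambda$, so that $\psi'$ obeys the same moment bound as $\psi$. A window $I=\{k:y_k\le C\}$ then carries at least $9/10$ of the squared norm of each vector. With $v=\psi'/\psi$, the Gram determinant of their restrictions to $I$ is
$$\sum_{i<j\in I}\lambda_i\lambda_j(v_j-v_i)^2\ge0.81-0.01=\tfrac45 .$$

We bound this sum by a path argument in the manner of [13]. The eigenvalue equations give $\Delta=\sum_kJ_k\psi_k\psi_{k+1}(v_{k+1}-v_k)^2$. By the Cauchy-Schwarz inequality,
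$$(v_j-v_i)^2\le\Delta\sum_{i\le k<j}\frac1{J_k\psi_k\psi_{k+1}} .$$
For $i\le k<j$, log-concavity gives both $\lambda_i\lambda_j\le\lambda_k\lambda_{i+j-k}$ and $\lambda_i\lambda_j\le\lambda_{k+1}\lambda_{i+j-k-1}$. Summing over $j$, we get
$$\sum_{j>k}\lambda_i\lambda_j\le\min(\lambda_k,\lambda_{k+1})\le\psi_k\psi_{k+1}.$$
On $I$ we have $J_k\ge cR(k+1)$, and $|I|\le Cw$. Consequently,
$$\frac45\le\Delta\sum_{k\in I}\frac{\min(k+1,|I|)}{J_k}\le C\Delta\,\frac{w^2}{RX},$$
which completes the proof of (19).

*Step 4: conclusion.* Let $\bar E$ be the mean energy of $\phi$. Replacing $\tilde E$ by $\bar E$ cannot increase the residual. By Steps 2 and 3, the residual is at most $C\Delta w/N$, which is below $\Delta/4$ for large $N$, uniformly in $h$. Hence $(\bar E-E_0)/\Delta$ never lies in $(\frac14,\frac34)$.

This ratio is continuous in $h$. It tends to zero as $h\to\infty$, because $\phi$ tends to the basis vector $k=0$ and $\mathsf H/h\to4Rk$. It is therefore at most $\frac14$ for all $h$.

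The component of $\phi$ orthogonal to $\psi$ has norm at most the residual divided by $E_1-\bar E\ge3\Delta/4$. Both vectors are positive, so (11) follows. $\square$

## III. Entanglement entropies and participation ratio of the exact ground state

The vectors (2) are products of orthonormal $\sigma$ states and orthonormal $\tau$ states. The $\lambda_k$ are therefore the nonzero eigenvalues of the reduced density matrix $\rho$ for the vibration-rotation bipartition of [5]. We consider
$$L=1-\sum_k\lambda_k^2,\qquad S_\alpha=\frac1{1-\alpha}\log_2\sum_k\lambda_k^\alpha,\qquad S=S_1,$$
and use a tilde for the same quantities in the state (9).

First we show that the exact state has the same envelope as (16):
$$\psi_k\le Cw^{-1/2}e^{-cy_k}. \tag{20}$$
By (11) and (16), $\psi_k\le Cw^{-1/2}+Cw/N\le Cw^{-1/2}$. By (19), some site with $y_k\le C$ has $\lambda_k\ge c/w$. Normalization forces $\lambda$ below half of this value within a distance $O(w)$ on either side, unless the range of $k$ ends first. Log-concavity gives exponential decay from there on.

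Now take any two positive unit vectors that obey (20) and lie at distance $\varepsilon$. Let $A_k$ and $A'_k$ be their components multiplied by $\sqrt w$. The envelope and normalization imply $w^{-1}\sum_kA_k^{2\alpha}\asymp1$. For $\alpha>\frac12$, the mean value theorem and the Cauchy-Schwarz inequality give
$$\frac1w\sum_k|A_k^{2\alpha}-A_k'^{\,2\alpha}|\le\frac{C_\alpha}w\sum_k|A_k-A'_k|\,e^{-c(2\alpha-1)y_k}\le C_\alpha\varepsilon. \tag{21}$$
The same estimate holds for $A^2\ln A^2$, whose derivative is $O(\sqrt A)$ on bounded intervals. Applying this to (11), we obtain
$$|L-\tilde L|\le\frac CN,\qquad |S_\alpha-\tilde S_\alpha|\le C_\alpha\frac wN\quad(\tfrac12<\alpha<\infty), \tag{22}$$
uniformly in $\xi$, together with $S_\alpha=\log_2w+O(1)$. Thus the error in $S$ is $O(N^{-1})$ in the linear phase, $O(N^{-2/3})$ in the critical window, and never worse than $O(N^{-1/2})$.

We next evaluate these expressions for the $U(3)$ ground state, where $\mu=1$.

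*Linear phase.* Fix $\xi<1/5$. By (15), $\tilde\psi$ lies within $O(1/N)$ of the normalized sequence $e^{-\theta k}$, and $\cosh\theta=(1-3\xi)/2\xi+O(1/N)$. Hence
$$L=1-\frac1\nu+O(N^{-1}),\qquad \nu=\frac{1-3\xi}{\sqrt{(1-\xi)(1-5\xi)}},$$
$$S=\frac{\nu+1}2\log_2\frac{\nu+1}2-\frac{\nu-1}2\log_2\frac{\nu-1}2+O(N^{-1}). \tag{23}$$
The limits have the two-mode squeezed form expected from the quadratic approximation [8]. They give the nonzero limiting entanglement that was observed numerically in [5].

*Critical window.* Let $n_t=F_t^2/\int_0^\infty F_t^2\,dx$, and define
$$\mathcal P(t)=\int_0^\infty n_t^2\,dx,\qquad \mathcal S(t)=-\int_0^\infty n_t\log_2n_t\,dx .$$
The sums defining $\tilde L$ and $\tilde S$ are midpoint rules of step $s$ for $\Psi=F^2$, $F^4$ and $F^2\ln F$. Each has error at most $Cs^2\int|\Psi''|$, apart from an exponentially small tail.

For $t\le1$, Eq. (12) gives $\int|\Psi''|\le C/b$. The only term that needs comment is $\int F'^2|\ln F|=\int F'(F-F\ln F)'$, which is $O(1/b)$ after an integration by parts. Relative to $\int F^2\asymp b$, the errors are $O(w^{-2})=O(w/N)$. Therefore, uniformly for $t\le1$, a range that includes all $\xi\ge\xi_c$,
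$$L=1-s\,\mathcal P(t)+O(N^{-1}),\qquad S=-\log_2s+\mathcal S(t)+O(w/N). \tag{24}$$

Bounded $t$ corresponds to $\xi=\frac15-\frac{4t}{25}N^{-2/3}+O(N^{-1})$. There $s=2N^{-1/3}[1+O(N^{-2/3})]$. The argument above applies to any bounded range of $t$, with constants depending on the range, and gives
$$L=1-\frac{2\,\mathcal P(t)}{N^{1/3}}+O(N^{-1}),\qquad S=\frac13\log_2N-1+\mathcal S(t)+O(N^{-2/3}). \tag{25}$$
This proves the exponent $1/3$ that the scaling hypothesis suggests, and identifies the full crossover functions. By (22), $S=\frac13\log_2N+O(1)$ in this window for every $d$ and $l$.

*Bent phase.* Fix $\xi>1/5$. Then $\kappa_0\asymp N$ and $w\asymp\sqrt N$. The Gaussian
$$f=\exp\big[-(\kappa-\kappa_0)^2/\sqrt{M\kappa_0}\,\big]$$
is an eigenfunction of $-M\kappa_0\partial_\kappa^2+4(\kappa-\kappa_0)^2$, and it obeys the derivative bounds used in (18). The additional terms $M(\kappa-\kappa_0)f''$ and $\mu Mf'$ are $O^*(R/w)f$. It is therefore another approximate eigenvector, with residual $O(\Lambda N^{-1/2})$.

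By (20), its normalized overlap with $\psi$ is bounded below. Pairing the residual with $\psi$ shows that its energy is within $O(\Lambda N^{-1/2})$ of $E_0$. The gap (19) then places it within $O(N^{-1/2})$ of $\psi$. The weights $\omega_k$ may be dropped at the same order.

The distribution $f^2$ has variance
$$\frac{\sqrt{M\kappa_0}}4=\frac{N\sqrt D}{16}+O(1),\qquad D=\frac{(5\xi-1)(3\xi+1)}{16\xi^2}.$$
Applying (21), we conclude that
$$L=1-\frac{2}{\sqrt{\pi N}}\,D^{-1/4}+O(N^{-1}), \tag{26}$$
$$S=\frac12\log_2\frac{\pi eN}8+\frac14\log_2D+O(N^{-1/2}). \tag{27}$$
This derivation holds for every $d$ and $l$.

Let us compare with the cat state. Since $D=1$ only at $\xi=1$, the law $L\simeq1-2/\sqrt{\pi N}$ has the correct coefficient only at that point. Even there, $S$ exceeds $\frac12\log_2(N+1)$ asymptotically by $\frac12\log_2(\pi e/8)\approx0.047$ bits.

For general $\xi>\xi_c$, the cat's Schmidt spectrum is a binomial distribution restricted to even $n=2k$, with limiting radius $r_e^2=(5\xi-1)/(3\xi+1)$ [5]. Its variance in $k$ is asymptotically $ND/16$, whereas the Gaussian describing the exact state has variance $N\sqrt D/16$. Therefore
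$$S-S_{\rm cat}\to-\frac14\log_2D,\qquad \frac{1-L_{\rm cat}}{1-L}\to D^{-1/4}. \tag{28}$$
Both discrepancies grow without bound as $\xi\downarrow\xi_c$. Projecting the cat onto $l=0$ does not remove them, because this only multiplies its spectrum by the slowly varying factor $4^{-k}\binom{2k}{k}$.

The states themselves differ more strongly than their entropies. Let $|\Theta\rangle$ be any unit vector built from $\sigma^\dagger$ and $\tau_1^\dagger$ alone. This class includes the coherent and cat states of [5] for every radius. The state with $2k$ quanta in $\tau_1$ has squared overlap $4^{-k}\binom{2k}{k}\le(k+1)^{-1/2}$ with $|k\rangle$. The Cauchy-Schwarz inequality and (20) give
$$|\langle\Theta|\psi\rangle|^2\le\sum_k\frac{\lambda_k}{\sqrt{k+1}}\le\frac C{\sqrt{\kappa_0+w}} . \tag{29}$$
This is $O(N^{-1/6})$ uniformly for $\xi\ge\xi_c$, and $O(N^{-1/2})$ at fixed $\xi>\xi_c$. The state (9) has fidelity $1-O(1/N)$ throughout.

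Finally, consider the IPR over the Fock basis $|N;n,l\rangle$, denoted $\tilde P^{(N)}$ in [5]. The exact ground state has only one component for each $n$, so this IPR equals $1-L$. It is therefore given by (23)–(26), and in the bent phase it decays as $N^{-1/2}$. In the cat state, the weight at each $n$ is spread binomially over the values of $l$. This multiplies each term of the IPR by $4^{-n}\binom{2n}{n}\asymp N^{-1/2}$, so the cat predicts a decay as $N^{-1}$ instead.

## IV. Conclusions

We have shown that a sampled quartic-oscillator ground state approximates the exact vibron ground state with infidelity $O(1/N)$, uniformly across the shape QPT. The proof combines the log-concavity of the Schmidt spectrum, which holds at every $N$, with a uniform gap estimate and a residual estimate.

The resulting entropies carry proved error bounds for all $\xi$. They interpolate between a finite value in the linear phase, $\frac13\log_2N$ in the critical window, and $\frac12\log_2N$ in the bent phase. In the bent phase, parity projection captures the leading logarithm. For $\xi<1$ it misses the constant term, and the cat state becomes asymptotically orthogonal to the exact state.

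We have not tracked the constants in the error bounds, so the theorem does not certify a given accuracy at a particular small $N$. The position-space IPR and the case $d=1$ are also not covered. In a single-mode spin-1 condensate, $\lambda_k$ is the distribution of the number of atom pairs in the two side modes. The profile (9) and the crossover (25) could therefore be tested by atom counting.
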